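# An Asymptotic Efficiency Theory on Arbitrary Metric Parameter Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convolution theorem and the local asymptotic minimax theorem describe the exact first-order limits of estimation. Sun, Lin and Liu recently carried both from normed linear spaces to finite-dimensional Riemannian manifolds, and left the case of metric spaces open. We prove both theorems, with sharp constants, for parameters in an arbitrary metric space. Nothing is assumed about dimension, curvature, geodesics or tangent cones.

The differentiability that the theory uses is also shown to be necessary. It holds wherever a regular estimator exists. In parametric models, an approximate version holds at almost every point where some estimator is root-$n$ consistent.

The main application concerns Fréchet means of distributions with a finite second moment on any separable Hadamard space. The empirical Fréchet mean is efficient whenever a regular estimator exists, and this is so for almost every distribution, in a sense made precise below. A second application gives the efficiency bound for the decision region of a single-index model.

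**Index Terms.** Asymptotic Efficiency Theory, Semiparametric Theory, Metric Spaces, Metric Differentiability, Hadamard Spaces, Fréchet Mean

## I. Introduction

Asymptotic efficiency theory determines how well a parameter can be estimated in large samples, including the constant in the error. Its two principal results are the convolution theorem [1] and the local asymptotic minimax (LAM) theorem [2]. Both are classical for parameters in normed linear spaces [3]–[6].

Suppose that $X_1,\dots,X_n$ are drawn independently from a law $P$ in a model $\mathcal P$, and that the target is a functional $\chi(P)$. Sun, Lin and Liu [7] established the two theorems under three premises:

1. $\chi$ takes values in a finite-dimensional complete Riemannian manifold;
2. the model is differentiable in quadratic mean (DQM);
3. $\chi$, read through the logarithmic map, has a continuous linear derivative.

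The first premise excludes many parameters in current use. Phylogenetic trees form a branching space [8], distributions and operators form infinite-dimensional spaces, and sets are compared by the measure of their symmetric difference. This leads to a question left open in [7, Sections I and VI]:

> *Do the convolution and LAM theorems hold, with exact constants, when the parameter space carries nothing but a distance?*

We show that they do. We keep the second premise, remove the first, and replace the third by a weaker condition on distances alone.

### A. Statistical Motivations

*1) Estimators that leave the model.* An estimator may take any value in the metric space, including points that no local alternative approaches. Moving it to a nearby parameter value can double its error, so this reduction loses a factor of four in squared risk. An exact bound must show that these additional points are of no help.

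*2) The limits of linearization.* Every metric space embeds isometrically in a Banach space, but the embedded functional may have no derivative. The map $t\mapsto\mathbb 1_{[0,t]}$ is an isometry from $[0,1]$ into $L^1$ and is nowhere differentiable. Section V-B treats a statistical problem of this kind.

### B. Related Literature

The closest work is [7]. Le Cam's theory [3] bounds asymptotic risks by risks in a limit experiment for general decision spaces, but leaves that limiting risk to be evaluated. Convolution theorems for non-Gaussian and infinite-dimensional limit experiments are studied in [9]. For linear parameter spaces, the link between regular estimation and differentiability is due to van der Vaart [10]; see also [11]. The recent refinements in [12]–[14] concern Euclidean targets. The efficiency results in [15] allow metric-valued data but concern real-valued summaries.

Central limit theorems for Fréchet means are known on manifolds [16], open books [17] and smoothly stratified spaces [18]. Dimension-free risk bounds appear in [19]–[22], and a lower bound near nonuniqueness appears in [23]. The inequality of Schötz [22] is an equality in Hilbert spaces, but it does not identify the optimal risk at a given distribution on a curved space. We use it as an ingredient. We know of no earlier efficiency theorem on general Hadamard spaces.

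Several tools are borrowed. Metric differentiability is due to Kirchheim [24], with developments in [25], [26]. For a Lipschitz parametric target, the weak\* derivative of [25] offers another route to the LAM bound at almost every point, though not at a prescribed point. Describing a point by its distances follows Katětov [27]. Our substitute for Anderson's lemma [28] adapts the Brunn–Minkowski proof of the isodiametric inequality. We also use Bickel's characteristic-function argument (see [4]), the classical method of Gaussian priors, and Le Cam's two-point method.

### C. Main Contributions and Organization

Table I gives the correspondence with the manifold theory. In it, $\chi_{n,h}$ is the parameter under the local alternative with score $h$.

**Table I. From parameter manifolds to metric spaces**

| | manifolds [7] | metric spaces |
|---|---|---|
| estimation error | $\sqrt n\,\mathsf{Exp}^{-1}_{\chi}\hat\chi_n$ | $D_n(u)=\sqrt n\,d(\hat\chi_n,\chi_{n,u})$ |
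| derivative | linear map $\dot\chi$ | seminorm $N$ |
| recentering | parallel transport | $D_n\mapsto D_n(h+\cdot)$ |
| convolution | $\dot\chi Z+\Delta$ | $W(\cdot-Z)$ |
| efficiency bound | covariance of $\dot\chi Z$ | law of $N(Z)$ |

Our contributions are as follows.

- We prove a convolution theorem on every metric space, with differentiability as a conclusion (Theorems III.1 and IV.1). We also characterize the efficient estimators (Theorem IV.2).
- We prove the sharp LAM theorem for monotone losses on every metric space (Theorems III.2 and IV.3).
- In parametric models, we obtain an almost-everywhere theory for targets that are merely measurable (Theorem III.3).
- We prove efficiency of the empirical Fréchet mean without local compactness, stratification, entropy or Hessian conditions (Theorem V.1).

Section II collects background. Sections III and IV treat parametric and semiparametric models, Section V contains the applications, and Section VI discusses limitations. The longer proofs are in the Appendix.

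## II. Geometric Background and Notation

### A. Concepts Related to Metric Spaces

Throughout, $(\mathbb M,d)$ is a metric space. For a seminorm $N$ on a vector space $\Lambda$, let $\mathbb B$ be the completion of $\Lambda/\{N=0\}$. We write $N$ for its norm and use the same letter for a vector and its class.

A *Katětov function* is a map $f:\mathbb B\to[0,\infty)$ such that
$$|f(u)-f(v)|\le N(u-v)\le f(u)+f(v)\quad\text{for all }u,v.\tag{1}$$
These are the functions that can arise as the distance from a point of a metric space containing $\mathbb B$. We give the set $\mathcal K(\mathbb B)$ of such functions the topology of pointwise convergence. If $\mathbb B$ is separable, then $\mathcal K(\mathbb B)$ is Polish, the evaluations generate its Borel sets, and $(f,z)\mapsto f(z+\cdot)$ is continuous.

Let $\Theta$ be a finite-dimensional Riemannian manifold. A map $\psi:\Theta\to\mathbb M$ is *metrically differentiable* at $\theta$ if some seminorm $N_\theta$ on $\mathrm T_\theta\Theta$ satisfies
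$$d\big(\psi(\mathsf{Exp}_\theta h),\psi(\mathsf{Exp}_\theta h')\big)=N_\theta(h-h')+o(|h|+|h'|).\tag{2}$$
It is *approximately* metrically differentiable if (2) holds for $h,h'$ in a Borel set that contains $0$ and has Lebesgue density one there. The seminorm is unique in both cases, and any smooth chart may replace $\mathsf{Exp}_\theta$.

**Lemma II.1** (Kirchheim [24, Theorem 2]). *A Lipschitz map from an open subset of $\mathbb R^p$ into a metric space is metrically differentiable almost everywhere.*

The next lemma is the reason no constant is lost.

**Lemma II.2.** *Let $Z$ be a nondegenerate centered Gaussian vector in a finite-dimensional space $H$ with a seminorm $N$. Let $f:H\to[0,\infty]$ be Borel, with $f(u)+f(v)\ge N(u-v)$ for all $u,v$. Then, for all $a\in H$ and $r\ge0$,*
$$\Pr\{f(a+Z)\le r\}\le\Pr\{N(Z)\le r\}.$$

*Proof.* Let $A$ be a compact subset of $\{z:f(a+z)\le r\}$. The hypothesis gives $\frac12A+\frac12(-A)\subset\{N\le r\}$. The law $\gamma$ of $Z$ is symmetric and log-concave [29], so
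$$\gamma\{N\le r\}\ge\gamma(A)^{1/2}\gamma(-A)^{1/2}=\gamma(A).$$
Take the supremum over $A$. ∎

### B. Notation

An *estimator* is an $\mathbb M$-valued function $\hat\chi_n$ of the sample such that $d(\hat\chi_n,y)$ is measurable for each $y\in\mathbb M$. A *loss* is a nondecreasing, left-continuous map $\ell:[0,\infty]\to[0,\infty]$. We write $\rightsquigarrow$ for weak convergence, which for processes refers to finite-dimensional distributions. The relation $U\succeq V$ means that $\Pr(U\le r)\le\Pr(V\le r)$ for every $r$.

Let $L_0^2(P)$ be the space of centered square-integrable functions, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put $S_n(h)=n^{-1/2}\sum_ih(X_i)$, and let $\xi$ be the centered Gaussian process with covariance $\langle\cdot,\cdot\rangle$. For a finite-dimensional subspace $H$ with orthonormal basis $(e_i)$, set
$$Z_{n,H}=\sum_iS_n(e_i)e_i,\qquad Z_H=\sum_i\xi(e_i)e_i.$$

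A sequence $P_{n,h}$ is a *local alternative with score $h$* if
$$\int\Big\{\sqrt n\big(dP_{n,h}^{1/2}-dP^{1/2}\big)-\tfrac12h\,dP^{1/2}\Big\}^2\to0.\tag{3}$$
We take $P_{n,0}=P$ and write $\mathbb E_{n,h}$ for expectation under $P_{n,h}^{\otimes n}$.

Two standard consequences of (3) are used [6, Section 3.10]. First, the log-likelihood ratio equals $S_n(h)-\|h\|^2/2+o_P(1)$, so the two sequences of product laws are mutually contiguous. Second, if $(V_n,S_n(h))\rightsquigarrow(V,\xi(h))$ under $P$, Le Cam's third lemma gives
$$\mathbb E_{n,h}\,g(V_n)\to\mathbb E\big[g(V)e^{\xi(h)-\|h\|^2/2}\big]\tag{4}$$
for bounded continuous $g$.

## III. Efficiency Theory on Metric Spaces for Parametric Models

Let $\mathcal P=\{P_\theta:\theta\in\Theta\}$, where $\Theta$ is a $p$-dimensional Riemannian manifold. The target is $\chi(P_\theta)=\psi(\theta)$ for a map $\psi:\Theta\to\mathbb M$.

### A. DQM Models and Pathwise Metric Differentiability

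Assume that the model is DQM at $\theta$ with nonsingular Fisher information $\mathbb G_\theta$. Identify each $h\in\Lambda:=\mathrm T_\theta\Theta$ with its score, so that $\|h\|^2=\mathbb G_\theta(h,h)$. Then $P_{n,h}=P_{\mathsf{Exp}_\theta(h/\sqrt n)}$ satisfies (3), and $Z_\theta:=Z_\Lambda$ has law $\mathcal N(0,\mathbb G_\theta^{-1})$. Write $\chi_{n,h}=\chi(P_{n,h})$.

**Definition III.1.** The target is *pathwise metrically differentiable* if there is a continuous seminorm $N$ on $\Lambda$ such that
$$\rho_n(h,h'):=\sqrt n\,d(\chi_{n,h},\chi_{n,h'})\to N(h-h')\quad\text{for all }h,h'\in\Lambda.\tag{5}$$

Condition (2) implies (5). A differentiable map into a Riemannian manifold or a Banach space satisfies (5), with $N(h)$ the length of $\dot\psi(\theta)h$.

### B. The Hájek–Le Cam Convolution Theorem

We locate an estimator by its distances to the local parameter values. Its *distance process* is
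$$D_n(u)=\sqrt n\,d(\hat\chi_n,\chi_{n,u}),\qquad u\in\Lambda.\tag{6}$$
Thus $D_n(h)$ is the scaled estimation error under $P_{n,h}$.

**Definition III.2.** The sequence $\hat\chi_n$ is *regular* if there is a real-valued process $F$ such that $D_n(h+\cdot)\rightsquigarrow F$ under $P_{n,h}$ for every $h\in\Lambda$.

Regular estimators of differentiable targets in the sense of [7] have this property; see Remark IV.1.

**Theorem III.1.** *Let $\psi:\Theta\to\mathbb M$ be any map, and let $\hat\chi_n$ be regular at $\theta$ with limit $F$. Then the target is pathwise metrically differentiable at $\theta$. There is a random Katětov function $W$, independent of $Z_\theta$, such that*
$$F\overset d=W(\cdot-Z_\theta).\tag{7}$$
*The limiting error satisfies $F(0)\succeq N(Z_\theta)$. The two laws are equal if and only if $W=N$ almost surely.*

The proof is in Appendix A. When the estimator lies in the local linear space $\mathbb B$, one has $W=N(\cdot-\Delta)$, and (7) says that its position is $Z_\theta+\Delta$. Other Katětov functions occur as well. In a tree, an estimator at height $\eta$ on a side branch gives $W(u)=N(u-\Delta)+\eta$.

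### C. The Local Asymptotic Minimax (LAM) Theorem

**Theorem III.2.** *Suppose that (5) holds at $\theta$. For every estimator sequence and every loss $\ell$,*
$$\sup_I\liminf_{n\to\infty}\max_{h\in I}\mathbb E_{n,h}\,\ell\big(\sqrt n\,d(\hat\chi_n,\chi_{n,h})\big)\ge\mathbb E\,\ell\big(N(Z_\theta)\big),\tag{8}$$
*where $I$ ranges over the finite subsets of $\Lambda$.*

The proof is in Appendix B. The same bound follows for suprema over balls of radius $c/\sqrt n$, with $c\to\infty$ after $n\to\infty$.

**Remark III.1** (sharpness). Suppose that $\psi$ is Borel and satisfies (2). Let $\hat\theta_n$ be efficient, meaning that $\sqrt n\,\mathsf{Exp}_\theta^{-1}\hat\theta_n=Z_{n,\Lambda}+o_P(1)$. By (2), the estimator $\psi(\hat\theta_n)$ has $D_n(u)=N(u-Z_{n,\Lambda})+o_P(1)$. By (4), it is regular with $F=N(\cdot-Z_\theta)$. It therefore attains (8) for all bounded continuous losses, whatever the space $\mathbb M$.

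The next theorem makes no smoothness assumption on the target and no regularity assumption on the estimator.

**Theorem III.3.** *Let the model be DQM with nonsingular information at every $\theta$. Let $\mathbb M$ be separable, $\psi$ Borel, and $\hat\chi_n$ any estimator sequence. For all $\theta$ outside a set of volume zero, the following hold.*

*(i) If $\sqrt n\,d(\hat\chi_n,\psi(\theta))$ is bounded in $P_\theta$-probability, then $\psi$ is approximately metrically differentiable at $\theta$.*

*(ii) If $\psi$ is approximately metrically differentiable at $\theta$, then for every loss $\ell$,*
$$\limsup_{n\to\infty}\mathbb E_\theta\,\ell\big(\sqrt n\,d(\hat\chi_n,\psi(\theta))\big)\ge\mathbb E\,\ell\big(N_\theta(Z_\theta)\big).\tag{9}$$

The proof is in Appendix C. Part (ii) extends Le Cam's theorem that superefficiency is confined to a null set. The almost-everywhere results in [5, Theorem 8.9] and in the appendix of [7] assume a differentiable target. Part (i) shows that root-$n$ consistency already supplies the differentiability needed for (9).

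## IV. Efficiency Theory for Functionals with Values in Metric Spaces

Now let $\mathcal P$ be any model and let $\chi:\mathcal P\to\mathbb M$. Fix $P\in\mathcal P$ and a separable linear space $\Lambda\subset L_0^2(P)$ of scores.

For each $h\in\Lambda$, let $t\mapsto P_{t,h}$ be a DQM path in $\mathcal P$ that starts at $P$ and has score $h$. We select one path for each ray, so that $P_{t,ch}=P_{ct,h}$ for $c>0$, and we take $P_{t,0}=P$. The local alternative $P_{n,h}$ is the point of this path at $t=n^{-1/2}$. Definitions III.1 and III.2 apply without change.

Given (5), the *efficiency bound* is the law of the $[0,\infty]$-valued variable $R$ defined by
$$\Pr(R\le r)=\inf_H\Pr\{N(Z_H)\le r\},\qquad 0\le r<\infty.\tag{10}$$
Here $H$ ranges over the finite-dimensional subspaces of $\Lambda$. The right side is nondecreasing and upper semicontinuous in $r$, hence right-continuous. An *exhaustion* is an increasing sequence $(H_k)$ of such subspaces with dense union.

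**Lemma IV.1.** *For every exhaustion, $N(Z_{H_k})\rightsquigarrow R$ in $[0,\infty]$.*

*Proof.* If $H\subset H'$, condition on $Z_{H'}-Z_H$ and apply Lemma II.2 to obtain $N(Z_{H'})\succeq N(Z_H)$. Hence $N(Z_{H_k})$ converges weakly to some $R'$ with $R\succeq R'$.

An orthonormal basis of any $H$ is a limit of orthonormal systems in the spaces $H_k$. Continuity of $N$ then gives $R'\succeq N(Z_H)$ for all $H$, so $R'\succeq R$. ∎

We say that *the efficient Gaussian exists* if, for some exhaustion, $Z_{H_k}$ converges in probability in $\mathbb B$. We denote the limit by $Z$. In that case $R\overset d=N(Z)$.

**Theorem IV.1.** *Let $\hat\chi_n$ be regular at $P$ with limit $F$.*

*(i) The functional $\chi$ is pathwise metrically differentiable at $P$, and $F$ has a version in $\mathcal K(\mathbb B)$.*

*(ii) For each finite-dimensional $H\subset\Lambda$, there is a random $W_H\in\mathcal K(\mathbb B)$, independent of $Z_H$, with $F\overset d=W_H(\cdot-Z_H)$. Consequently $F(0)\succeq R$.*

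*(iii) If the efficient Gaussian exists, there is a random $W\in\mathcal K(\mathbb B)$, independent of $Z$, with*
$$F\overset d=W(\cdot-Z).\tag{11}$$
*It does exist whenever $\mathbb B$ is isomorphic to a Hilbert space.*

*Moreover, let $A_n$ be $\mathbb R^m$-valued statistics such that $(D_n(h+\cdot),A_n)\rightsquigarrow(F,A)$ under every $P_{n,h}$. Then these representations hold jointly with $A$, and $(W_H,A)$ and $(W,A)$ are independent of $Z_H$ and $Z$, respectively.*

The next result is the metric counterpart of asymptotic linearity with the efficient influence function.

**Theorem IV.2.** *Suppose that (5) holds and that the efficient Gaussian exists along the exhaustion $(H_k)$. The following are equivalent.*

*(i) The sequence $\hat\chi_n$ is regular and $F(0)\overset d=R$.*

*(ii) For all $u\in\Lambda$ and $\epsilon>0$,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}P^{\otimes n}\big\{|D_n(u)-N(u-Z_{n,H_k})|\ge\epsilon\big\}=0.\tag{12}$$

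Both theorems are proved in Appendix A. Our last general result, proved in Appendix B, covers all estimators.

**Theorem IV.3.** *Suppose that (5) holds at $P$. For every estimator sequence and every loss $\ell$,*
$$\sup_I\liminf_{n\to\infty}\max_{h\in I}\mathbb E_{n,h}\,\ell\big(\sqrt n\,d(\hat\chi_n,\chi_{n,h})\big)\ge\mathbb E\,\ell(R),\tag{13}$$
*where $I$ ranges over the finite subsets of $\Lambda$.*

*The conclusion holds for any local alternatives satisfying (3) and (5). It also suffices that these conditions hold on a convex cone spanning $\Lambda$, with $I$ restricted to that cone.*

**Remark IV.1** (the manifold case). Let $\mathbb M$ be a Riemannian manifold, and let $\chi$ have derivative $\dot\chi$ in the sense of [7]. Normal coordinates give $N(h)=|\dot\chi h|$.

Put $U_n=\sqrt n\,\mathsf{Exp}^{-1}_{\chi(P)}\hat\chi_n$. Regularity in the sense of [7] gives $U_n-\dot\chi h\rightsquigarrow U$ under every $P_{n,h}$. Hence Definition III.2 holds with $F(u)=|U-\dot\chi u|$. Let $A_n$ be the component of $U_n$ orthogonal to the range of $\dot\chi$. The pair $(W,A)$ determines $U-\dot\chi Z$, which is therefore independent of $\dot\chi Z$. This is the convolution in [7, Theorems III.1 and IV.1].

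The LAM bounds of [7] for a positive definite quadratic form follow from (13). Choose a Riemannian metric equal to that form at $\chi(P)$, use $\ell(r)=r^2\wedge K$, and let $K\to\infty$.

## V. Applications

### A. Semiparametric Efficiency of the Empirical Fréchet Mean

A Hadamard space is a complete CAT(0) space [30], [31]. Examples include tree spaces, Euclidean buildings and infinite-dimensional hyperbolic space.

**Assumption V.1.** The space $\mathbb M$ is separable, and one of the following holds.

- (a) $\mathbb M$ is a Hadamard space, and the sample space is $\mathbb X=\mathbb M$.
- (b) $\mathbb M$ is a complete CAT($\kappa$) space with $\kappa>0$, and $\mathbb X$ is a closed convex subset of circumradius less than $\pi/(2\sqrt\kappa)$.

Let $\mathcal P$ consist of all Borel laws on $\mathbb X$ with a finite second moment. Each $Q\in\mathcal P$ has a unique Fréchet mean $\mu(Q)=\arg\min_y\int d^2(x,y)\,dQ(x)$. Let $\hat P_n$ be the empirical law, and put $\hat\mu_n=\mu(\hat P_n)$. We use the following known inequalities.

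**Lemma V.1** (Sturm [30], Schötz [22]). *There is a constant $L$, equal to $1$ in case (a), such that*
$$d(\mu(Q),\mu(Q'))\le L\,\mathcal W_1(Q,Q'),\tag{14}$$
*where $\mathcal W_1$ is the Wasserstein distance of order one. Moreover, for independent $Y_i\sim Q_i\in\mathcal P$ with independent copies $Y_i'$,*
$$\mathbb E\,d^2\Big(\mu\big(\tfrac1n\textstyle\sum_i\delta_{Y_i}\big),\mu\big(\tfrac1n\sum_iQ_i\big)\Big)\le\dfrac{L^2}{2n^2}\sum_i\mathbb E\,d^2(Y_i,Y_i').\tag{15}$$

In case (a), inequality (14) is [30, Theorem 6.3]. The other assertions are from [22]. Appendix D recalls the short proof of (15) in case (a).

Let $\Lambda$ consist of the bounded elements of $L_0^2(P)$, with paths $P_{t,h}=(1+th)P$. Put $\sigma^2=\frac12\mathbb E\,d^2(X_1,X_2)$.

**Theorem V.1.** *Suppose that Assumption V.1 holds.*

*(i) At each $P\in\mathcal P$, the following are equivalent: some estimator of $\mu$ is regular; $\mu$ is pathwise metrically differentiable; $\hat\mu_n$ is regular.*

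*(ii) At such a $P$, the space $\mathbb B$ is a Hilbert space, the efficient Gaussian exists, and $\mathbb EN(Z)^2\le L^2\sigma^2$. For every $h\in\Lambda$ and every continuous loss of at most quadratic growth,*
$$\mathbb E_{n,h}\,\ell\big(\sqrt n\,d(\hat\mu_n,\mu(P_{n,h}))\big)\to\mathbb E\,\ell(N(Z)).\tag{16}$$
*Thus $\hat\mu_n$ attains the bounds of Theorems IV.1 and IV.3.*

*(iii) These conditions hold almost everywhere in the following sense. Take any $P_0\in\mathcal P$ and any $s_1,s_2,\ldots$ with dense span in $L_0^2(P_0)$ and $\sum_j\|s_j\|_\infty<1$. Let $a_1,a_2,\ldots$ be independent and uniform on $[-1,1]$. With probability one, the conditions in (i) hold at $P=(1+\sum_ja_js_j)P_0$.*

The proof is in Appendix D. By (ii), $n\,d^2(\hat\mu_n,\mu(P))$ converges in law to a weighted sum of independent $\chi_1^2$ variables with summable weights. For a given finite support, (iii) gives efficiency at Lebesgue almost every vector of probabilities.

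**Example V.1.** The exceptional set can be nonempty. Let $\mathbb M$ consist of three rays joined at their origin. Let $P$ give masses $\frac12,\frac14,\frac14$ to the points $x_1,x_2,x_3$ at unit distance along them.

For large $n$, the mean $\mu(P_{n,h})$ lies on the first ray at distance $h(x_1)_+/\sqrt n$. So (5) fails on $\Lambda$, and no regular estimator exists. However, (5) holds on the cone $\{h(x_1)\ge0\}$ with $N(h)=|h(x_1)|$. Theorem IV.3 therefore gives the lower bound $1$ for squared loss.

Outside an event of exponentially small probability, $\hat\mu_n$ lies on the first ray at distance $(2\hat P_n\{x_1\}-1)_+$. Its scaled squared risk is thus at most $1+o(1)$ under each $P_{n,h}$, and the bound is attained.

### B. Semiparametric Efficiency Bound for Decision Regions of Single-Index Models

Consider the model $Y=g(\beta^\top X)+\varepsilon$ with $\beta$ a unit vector in $\mathbb R^q$. The efficiency bound for $\beta$ is derived in [32] and [7, Section V-B]. Suppose that the target is instead the region
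$$\chi(P)=\{x:\beta(P)^\top x>0\},$$
and that an estimator may be any Borel set.

Fix a measure $\nu$ with a continuous, compactly supported density $f$. Let $\mathbb M$ be the Borel sets modulo $\nu$-null sets, with $d(A,B)=\nu(A\triangle B)$.

**Theorem V.2.** *Suppose that $\beta$ is differentiable at $P$ in the sense of [7], with derivative $\dot\beta$ and variance bound $\mathbb V$ on $\beta^\perp$. Then (5) holds for $\chi$, and*
$$R\overset d=\int_{\beta^\perp}|y^\top U|f(y)\,dy,\qquad U\sim\mathcal N(0,\mathbb V).$$
*In particular, every sequence of set estimators $\hat A_n$ satisfies*
$$\sup_I\liminf_{n\to\infty}\max_{h\in I}\sqrt n\,\mathbb E_{n,h}\,\nu(\hat A_n\triangle\chi_{n,h})\ge\sqrt{\frac2\pi}\int_{\beta^\perp}(y^\top\mathbb Vy)^{1/2}f(y)\,dy.$$
*The half-space determined by an efficient regular estimator of $\beta$ is regular, with limiting error $R$.*

*Proof.* Write $x=y+z\beta$ with $y\in\beta^\perp$. For small $v\in\beta^\perp$, the half-space with normal $\mathsf{Exp}_\beta v$ is $\{z>-\tilde v^\top y\}$, where $\tilde v=v\tan|v|/|v|$. The half-spaces given by $v$ and $w$ are therefore at distance
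$$\int_{\beta^\perp}\Big|\int_{-\tilde v^\top y}^{-\tilde w^\top y}f(y+z\beta)\,dz\Big|\,dy=\int_{\beta^\perp}|y^\top(v-w)|f(y)\,dy+o(|v|+|w|).$$
This gives (5) with $N(h)=\int|y^\top\dot\beta h|f(y)\,dy$. Since $\dot\beta Z_{H_k}\rightsquigarrow U$, Lemma IV.1 identifies $R$, and Theorem IV.3 gives the inequality.

An efficient regular $\hat\beta_n$ satisfies $\sqrt n\,\mathsf{Exp}_\beta^{-1}\hat\beta_n-\dot\beta h\rightsquigarrow U$ under $P_{n,h}$. The same expansion then proves the last assertion. ∎

When $N(h)>0$, the difference quotients of the indicator of $\chi$ do not converge in $L^1(\nu)$. Their norms tend to $N(h)$, while the measures of their supports tend to zero. The Banach-space theory therefore does not apply to this embedding.

## VI. Discussions

The convolution and LAM theorems need no linear or smooth structure on the parameter space. The linear structure they use comes from the scores, and the geometry of the target enters through a single seminorm.

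Several questions remain open. Where (5) fails, the cone version of Theorem IV.3 can be sharp, as Example V.1 shows, but we have not determined the minimax constant at all singular points. In particular, smeary Fréchet means [33] converge more slowly than $n^{-1/2}$ and are not covered. Theorem III.3 is restricted to parametric models. Finally, Theorem V.1 gives no closed formula for $N$ on a general Hadamard space, so confidence sets would require an estimate of the law of $N(Z)$.

## Appendix

### A. Proofs of the Convolution Theorems

Theorem III.1 is the case $H=\Lambda=\mathrm T_\theta\Theta$ of the two proofs below.

#### 1) Proof of Theorem IV.1

*Step 1: regularity implies (5).* Choose $C$ with $\Pr\{F(0)<C\}>0.9$, and let $m(u)$ be a median of $F(u)$. Fix $h,u\in\Lambda$.

For large $n$, the event $\{D_n(h)<C\}$ has probability above $0.9$ under $P_{n,h}$. Each of the events $\{D_n(h+u)<m(u)+1\}$ and $\{D_n(h+u)>m(u)-1\}$ has probability above $0.4$. The first event therefore meets each of the other two. Since $|D_n(h+u)-\rho_n(h,h+u)|\le D_n(h)$ and $\rho_n$ is not random,
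$$|\rho_n(h,h+u)-m(u)|\le C+1\quad\text{for large }n.$$

For a positive integer $j$, the local alternatives satisfy $P_{j^2n,jh}=P_{n,h}$. Thus $\rho_{j^2n}(jh,jh')=j\rho_n(h,h')$. Applying the last display to $(jh,ju)$ gives
$$\limsup_{n\to\infty}\Big|\rho_n(h,h+u)-\frac{m(ju)}j\Big|\le\frac{C+1}j.$$
Since $j$ is arbitrary, $\rho_n(h,h+u)$ converges to a finite limit $N(u)$ that does not depend on $h$. The metric axioms make $N$ symmetric and subadditive. The scaling identity makes it homogeneous over the positive rationals.

Now let $\|u\|\le1$. By the likelihood expansion, the total variation distance between $P^{\otimes n}$ and $P_{n,u}^{\otimes n}$ tends to $2\Phi(\|u\|/2)-1<0.4$, where $\Phi$ is the standard normal distribution function. For large $n$, the events $\{D_n(0)<C\}$ and $\{D_n(u)<C\}$ thus have $P^{\otimes n}$-probabilities above $0.9$ and $0.5$. They intersect, so $N(u)\le2C$. Rational homogeneity gives $N\le2C\|\cdot\|$. Hence $N$ is a continuous seminorm.

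*Step 2: a joint limit.* From any subsequence, extract a further one along which $(D_n,A_n,S_n)$ converges weakly under $P$, with both processes restricted to a countable dense subset of $\Lambda$. If no statistic $A_n$ is given, take $A_n=0$. We have
$$|D_n(u)-D_n(v)|\le\rho_n(u,v)\le D_n(u)+D_n(v)$$
and $\mathbb E\{S_n(u)-S_n(v)\}^2=\|u-v\|^2$. The convergence therefore extends to all indices in $\Lambda$. The limit $(D,A,\xi)$ has $D\in\mathcal K(\mathbb B)$ and $D\overset d=F$. This proves (i).

Regularity and (4) give
$$\mathbb E\big[g(D(h+\cdot),A)\,e^{\xi(h)-\|h\|^2/2}\big]=\mathbb E\,g(D,A),\qquad h\in\Lambda.\tag{17}$$
This holds first for bounded continuous $g$ depending on finitely many coordinates. These functions determine the two laws, so it holds for all bounded measurable $g$.

*Step 3: an equivariant center.* Fix $H$, and let $\bar H$ be its image in $\mathbb B$. Choose a basis $(\phi_i)$ of the dual of $\bar H$ with $|\phi_i|\le N$. For $f\in\mathcal K(\mathbb B)$, define $c(f)\in\bar H$ by
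$$\phi_i(c(f))=\inf_{u\in\bar H}\{f(u)+\phi_i(u)\}.$$
By (1), each infimum lies in $[-f(0),f(0)]$. It may be taken over a countable dense set, so $c$ is measurable.

A change of variable gives $c(f(h+\cdot))=c(f)-h$ for $h\in H$. The recentered function $f^\circ=f(c(f)+\cdot)$ is therefore unchanged by these translations.

*Step 4: independence.* Let $\phi$ be a linear functional on $\bar H$, and choose $a\in H$ with $\phi(h)=\langle a,h\rangle$ on $H$. For bounded measurable $g$, put $\Gamma=g(D^\circ,A)e^{\mathrm i\phi(c(D))}$. By (17) and Step 3,
$$\mathbb E\big[\Gamma e^{\langle h,Z_H\rangle}\big]=e^{\mathrm i\langle a,h\rangle+\langle h,h\rangle/2}\,\mathbb E\Gamma,\qquad h\in H.$$
Both sides extend to entire functions of the coordinates of $h$. Substituting $h=\mathrm i(b-a)$ with $b\in H$ yields
$$\mathbb E\big[g(D^\circ,A)e^{\mathrm i\phi(c(D)-Z_H)}e^{\mathrm i\langle b,Z_H\rangle}\big]=e^{-\|b\|^2/2}\,e^{\|a\|^2/2}\,\mathbb E\Gamma.$$
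This equals its value at $b=0$ multiplied by the characteristic function of $Z_H$. Hence $(D^\circ,A,c(D)-Z_H)$ is independent of $Z_H$.

Set
$$W_H=D(Z_H+\cdot)=D^\circ(Z_H-c(D)+\cdot).$$
Then $(W_H,A)$ is independent of $Z_H$, and $D=W_H(\cdot-Z_H)$. Conditioning on $W_H$ and using Lemma II.2 gives $D(0)\succeq N(Z_H)$. This holds for all $H$, which proves (ii).

*Step 5: infinite dimensions.* Suppose that $Z_{H_k}\to Z$ in probability. Then $W_{H_k}\to W:=D(Z+\cdot)$ in probability. Independence passes to the limit, which proves (11).

Finally, suppose that a Hilbert norm $|\cdot|$ on $\mathbb B$ is equivalent to $N$. By (ii), $|Z_{H_k}|$ is bounded in probability. Since $\mathbb E|Z_{H_k}|^4\le3(\mathbb E|Z_{H_k}|^2)^2$, the Paley–Zygmund inequality gives $\sup_k\mathbb E|Z_{H_k}|^2<\infty$. The increments of $Z_{H_k}$ are independent and centered, so the sequence converges in mean square. ∎

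#### 2) Proof of Theorem IV.2

*(i) implies (ii).* Take a subsequential limit $D=W(\cdot-Z)$ as above. Applying Lemma II.2 on $H_k$ and letting $k\to\infty$ gives
$$w(-Z)\succeq N(Z)\quad\text{for every }w\in\mathcal K(\mathbb B).\tag{18}$$
Since $\mathbb B$ is separable, for each $r>0$ some ball of radius $r$ has positive probability under $Z$. By (18), so does the centered ball:
$$\Pr\{N(Z)\le r\}>0\quad\text{for all }r>0.\tag{19}$$

By assumption, $W(-Z)\overset d=N(Z)$. Integrating (18) over the law of $W$ at each rational $r$ shows that $w(-Z)\overset d=N(Z)$ for almost every value $w$ of $W$. For such a $w$, (19) gives $\inf w=0$. A minimizing sequence is Cauchy by (1), so $w(b)=0$ for some $b\in\mathbb B$. Then (1) forces $w=N(\cdot-b)$.

By symmetry of $Z$, both $N(Z+b)$ and $N(Z-b)$ have the law of $N(Z)$. This law has a finite mean by Fernique's theorem. Also,
$$N(Z+b)+N(Z-b)\ge2\max\{N(Z),N(b)\}.$$
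Taking expectations shows that $N(Z)\ge N(b)$ almost surely. So $b=0$ by (19), and $W=N$ almost surely.

Every subsequential limit of $(D_n,S_n)$ is thus $(N(\cdot-Z),\xi)$. The upper limit in (12) is at most $\Pr\{N(Z-Z_{H_k})\ge\epsilon\}$, which tends to zero.

*(ii) implies (i).* By contiguity, (12) also holds under $P_{n,h}$. Under these laws, (4) gives $Z_{n,H_k}\rightsquigarrow Z_{H_k}+\Pi_kh$, where $\Pi_k$ is the orthogonal projection onto $H_k$. As $k\to\infty$, this limit converges in probability to $Z+h$ in $\mathbb B$. Hence $D_n(h+\cdot)\rightsquigarrow N(\cdot-Z)$ for every $h$. ∎

### B. Proofs of Theorems III.2 and IV.3

We prove the cone version, using only (3) and (5). Let $\mathcal R$ be the left side of (13), which we may assume finite. Take finitely many linearly independent scores in the cone. Let $H$ be their span and $C_H$ the set of their nonnegative combinations.

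Choose increasing finite sets $I_j$ whose union $I_\infty$ is a dense subset of $C_H$. There are $n_1<n_2<\cdots$ with
$$\max_{h\in I_j}\mathbb E_{n_j,h}\,\ell(D_{n_j}(h))\le\mathcal R+1/j.$$
Along a further subsequence, $(D_n,Z_{n,H})$ converges weakly under $P$ to some $(D,Y)$ in $[0,\infty]^{I_\infty}\times H$. The limit satisfies
$$D(u)\le D(v)+N(u-v),\qquad N(u-v)\le D(u)+D(v).$$
Thus $D$ is either identically infinite or finite and Lipschitz. Extend it continuously to $C_H$, and put $D=\infty$ elsewhere. The second inequality then holds on all of $H$.

Let $Q_h$ be the law of $(D,Y)$ weighted by $e^{\langle h,Y\rangle-\|h\|^2/2}$. Let $\ell_0\le\ell$ be a bounded continuous loss. By (4),
$$\int\ell_0(D(h))\,dQ_h\le\mathcal R$$
for $h\in I_\infty$. The left side is continuous on $C_H$, so the inequality holds throughout $C_H$.

Give $h$ the prior $\pi=\mathcal N(a,\tau^2\mathrm{Id})$ on $H$. The likelihood depends on $(D,Y)$ only through $Y$. The posterior is therefore Gaussian with covariance $c^2\mathrm{Id}$, where $c^2=\tau^2/(1+\tau^2)$. Applying Lemma II.2 to this posterior with $f=D$ gives
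$$\mathbb E\,\ell_0(cN(Z_H))\le\iint\ell_0(D(h))\,dQ_h\,d\pi(h)\le\mathcal R+\|\ell_0\|_\infty\,\pi(H\setminus C_H).$$
Send $a$ to infinity along an interior ray of $C_H$. Then let $\tau\to\infty$ and $\ell_0\uparrow\ell$. This yields $\mathbb E\ell(N(Z_H))\le\mathcal R$, which proves Theorem III.2.

Since the cone spans $\Lambda$, there is an exhaustion by spaces $H$ of this form. Lemma IV.1 and the lower semicontinuity of $\ell$ give $\mathbb E\ell(R)\le\mathcal R$. ∎

### C. Proof of Theorem III.3

Using countably many charts, we may assume that $\Theta$ is open in $\mathbb R^p$. DQM makes $\theta\mapsto P_\theta^{\otimes n}$ continuous in total variation. The error $d(\hat\chi_n,\psi(\theta))$ is jointly measurable, so the risks below are Borel functions of $\theta$.

*Part (i).* We split $\psi$ into Lipschitz pieces, as in the usual proof of Stepanov's theorem. Let $\mathsf h(\theta,\theta')$ be the $L^2$ distance between the root densities. For $j\in\mathbb N$, let $E_j$ be the Borel set of $\theta$ such that
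$$\mathsf h(\theta,\theta')\le j|\theta-\theta'|\ \text{ for all }\theta',\qquad\sup_nP_\theta^{\otimes n}\{\sqrt n\,d(\hat\chi_n,\psi(\theta))>j\}\le\tfrac18.$$
By DQM and the bound $\mathsf h\le\sqrt2$, every $\theta$ with a tight error sequence belongs to some $E_j$.

Take distinct $\theta,\theta'\in E_j$ with $\delta:=2j|\theta-\theta'|\le1$, and put $n=\lfloor\delta^{-2}\rfloor\ge\delta^{-2}/2$. The total variation distance between the two product laws is at most $\sqrt n\,\mathsf h(\theta,\theta')\le1/2$.

Under $P_\theta^{\otimes n}$, the events that $\hat\chi_n$ is within $j/\sqrt n$ of $\psi(\theta)$ and of $\psi(\theta')$ therefore have probabilities at least $7/8$ and $3/8$. They intersect, and so
$$d(\psi(\theta),\psi(\theta'))\le2j/\sqrt n\le6j^2|\theta-\theta'|.$$
Thus $E_j$ is a countable union of Borel pieces on which $\psi$ is Lipschitz.

Embed $\mathbb M$ isometrically in $\ell^\infty$. Extend $\psi$ from each piece to a Lipschitz map on $\mathbb R^p$, by applying McShane's extension to each coordinate. By Lemma II.1 and Lebesgue's density theorem, almost every point of the piece is a density point at which the extension is metrically differentiable. This proves (i).

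*Part (ii).* Consider the countable class of step losses $c_0+\sum_{i\le m}c_i\mathbb 1\{r>r_i\}$ with nonnegative rational $c_i$ and $r_i$. For such a loss $\ell$, a rational $b$ and an integer $n_0$, put
$$B=\big\{\theta:\mathbb E_\theta\,\ell(\sqrt n\,d(\hat\chi_n,\psi(\theta)))\le b\ \text{ for all }n\ge n_0\big\}.$$
Discard the null set of points that belong to one of these countably many sets without being a density point of it.

Let $\theta$ be a remaining point at which (2) holds along a set $E\ni\theta$ of density one. Suppose that the left side of (9) is less than $b$. Then $\theta\in B$ for some $n_0$, and $B\cap E$ has density one at $\theta$. For each $h$, we can therefore choose $h_n\to h$ with $\theta+h_n/\sqrt n\in B\cap E$.

These alternatives satisfy (3), and they satisfy (5) with $N=N_\theta$. Their risks are at most $b$ for $n\ge n_0$. Theorem IV.3 gives $\mathbb E\ell(N_\theta(Z_\theta))\le b$, which proves (9) for the step losses. Every loss is an increasing limit of such losses, so monotone convergence completes the proof. ∎

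### D. Omitted Details in Section V

#### 1) Inequality (15) in Hadamard spaces

This is the replace-one argument used in [20]–[22]. Let $\hat b$ and $\bar b$ be the empirical and population means in (15). Let $\hat b_i$ be $\hat b$ with $Y_i$ replaced by $Y_i'$.

The variance inequality [30, Proposition 4.4] states that
$$d^2(y,\mu(Q))\le\int\{d^2(x,y)-d^2(x,\mu(Q))\}\,dQ(x).$$
Apply it to both measures, add, and take expectations. This gives
$$2\,\mathbb Ed^2(\hat b,\bar b)\le\frac1n\sum_i\mathbb E\{d^2(Y_i',\hat b)-d^2(Y_i,\hat b)\}.$$
Exchanging $Y_i$ and $Y_i'$ shows that the $i$th expectation equals
$$\tfrac12\mathbb E\{d^2(Y_i',\hat b)-d^2(Y_i,\hat b)+d^2(Y_i,\hat b_i)-d^2(Y_i',\hat b_i)\}.$$
By the quadruple inequality [30, Proposition 2.4], this is at most $\mathbb E[d(Y_i,Y_i')\,d(\hat b,\hat b_i)]$. Finally, (14) gives $d(\hat b,\hat b_i)\le d(Y_i,Y_i')/n$. ∎

#### 2) Proof of Theorem V.1

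*Step 1: a uniform Lipschitz bound.* Every 1-Lipschitz function has variance at most $\sigma^2$ under $P$. By (14), Kantorovich duality and the Cauchy–Schwarz inequality,
$$\rho_n(h,h')\le L\sigma\|h-h'\|\tag{20}$$
whenever $P_{n,h}$ and $P_{n,h'}$ are probability measures.

*Step 2: reduction to finitely many cells.* Let $(x_j)$ be dense in $\mathbb X$. Let $q_k(x)$ be the first point among $x_1,\dots,x_k$ that is nearest to $x$. Let $\mathcal A_k$ be the finite partition generated by $q_1,\dots,q_k$, with null cells omitted. Let $H_k$ consist of the centered functions that are constant on its cells. Since $q_k(x)\to x$, these spaces form an exhaustion.

Put
$$\epsilon_k^2=\frac12\sum_{A\in\mathcal A_k}\frac1{P(A)}\iint_{A\times A}d^2\,dP\,dP.$$
Then $\epsilon_k^2\le2\,\mathbb Ed^2(X,q_k(X))\to0$ by dominated convergence. Also $H_1=\{0\}$ and $\epsilon_1=\sigma$.

Define
$$\tilde P_{n,k}=\sum_{A\in\mathcal A_k}\hat P_n(A)\,P(\cdot\mid A)=\big(1+Z_{n,H_k}/\sqrt n\big)P.$$
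The second equality follows by integrating the elements of $H_k$ against both sides. Given the cells containing them, the observations are independent and their average law is $\tilde P_{n,k}$. Applying (15) conditionally gives
$$n\,\mathbb E\,d^2\big(\hat\mu_n,\mu(\tilde P_{n,k})\big)\le L^2\epsilon_k^2\quad\text{for all }n,k.\tag{21}$$

*Step 3: efficiency.* Assume (5). By (20), the convergence in (5) is uniform on bounded subsets of each finite-dimensional subspace. Thus
$$\rho_n(Z_{n,H_k},Z_{n,H_l})\rightsquigarrow N(Z_{H_k}-Z_{H_l}).$$
The triangle inequality, (21) and Fatou's lemma give
$$\mathbb EN(Z_{H_k}-Z_{H_l})^2\le L^2(\epsilon_k+\epsilon_l)^2.$$
So the efficient Gaussian exists. Taking $k=1$ and $l\to\infty$ gives $\mathbb EN(Z)^2\le L^2\sigma^2$.

For $u\in\Lambda$, (21) also yields
$$\mathbb E\,|D_n(u)-\rho_n(u,Z_{n,H_k})|^2\le L^2\epsilon_k^2.$$
Moreover, $\rho_n(u,Z_{n,H_k})=N(u-Z_{n,H_k})+o_P(1)$. Hence (12) holds. By Theorem IV.2, $\hat\mu_n$ is regular with limiting error $N(Z)$. Together with Theorem IV.1(i), this proves (i).

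By (5), $\mathbb B$ is a four-point limit of the spaces $(\mathbb M,\sqrt n\,d)$, whose upper curvature bounds tend to zero. A complete geodesic limit of this kind is CAT(0) [31, Theorem II.3.9]. A CAT(0) Banach space is a Hilbert space [31, Proposition II.1.14].

*Step 4: convergence of risks.* Fix $h$ and put $Q=P_{n,h}$. For large $n$, we have $1/2\le dQ/dP\le2$. Applying (20) and (21) with $Q$ in place of $P$ gives
$$D_n(h)\le V_{n,k}+2L\sigma\,T_{n,k}^{1/2},\qquad\mathbb E_{n,h}V_{n,k}^2\le8L^2\epsilon_k^2.$$
Here $V_{n,k}$ is $\sqrt n$ times the distance in (21), computed with $Q$, and
$$T_{n,k}=n\sum_{A\in\mathcal A_k}\frac{\{\hat P_n(A)-Q(A)\}^2}{Q(A)}.$$
For fixed $k$, binomial fourth moments show that $\mathbb E_{n,h}T_{n,k}^2$ is bounded in $n$. Consequently,
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb E_{n,h}\big[D_n(h)^2\,\mathbb 1\{D_n(h)>K\}\big]\le32L^2\epsilon_k^2.$$
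Letting $k\to\infty$ shows that $D_n(h)^2$ is asymptotically uniformly integrable. With Step 3, this proves (16) and completes (ii).

*Step 5: almost every distribution.* We use the Fubini argument familiar from infinite-dimensional Rademacher theorems; compare [26]. Put $p_a=1+\sum_ja_js_j$ and $P^a=p_aP_0$. By (14), the map $a\mapsto\mu(P^a)$ is continuous in the product topology and Lipschitz in any finite set of coordinates.

Fix $k$. Let $G_k$ be the set of $a$ for which
$$\sqrt n\,d\big(\mu(P^{a+b/\sqrt n}),\mu(P^{a+b'/\sqrt n})\big)$$
converges for all $b,b'\in\mathbb Q^k$, with limit equal to a seminorm over $\mathbb Q$ evaluated at $b-b'$. These are countably many conditions on limits of continuous functions, so $G_k$ is Borel. Lemma II.1, applied with the remaining coordinates fixed, and Fubini's theorem show that $G_k$ has probability one.

Let $a\in\bigcap_kG_k$. The law $P^{a+b/\sqrt n}$ is the local alternative at $P^a$ with score $\sum_jb_js_j/p_a$. Thus (5) holds on the rational span of the functions $s_j/p_a$.

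Since $p_a$ is bounded above and away from zero, $s\mapsto s/p_a$ is an isomorphism from $L_0^2(P_0)$ onto $L_0^2(P^a)$. This rational span is therefore dense. By (20), the limit extends to a continuous seminorm on $\Lambda$, and (5) holds on all of $\Lambda$. This proves (iii). ∎
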